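\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\counterwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\title{An elementary proof of the asymptotic packing theorem\\ for convex geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nie, Surya, and Zeng showed that all but $o(n^2)$ edges of the complete convex geometric graph $K_n$ can be covered by edge-disjoint copies of any fixed convex geometric graph of cyclic chromatic number at most $4$. We give a short, self-contained proof that uses neither probability nor linear programming duality. Two counting identities produce an almost perfect fractional packing by induction, and Lagrange interpolation turns it into a packing.
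\end{abstract}

\section{Introduction}\label{sec:intro}
The edges of a large complete graph can be partitioned into copies of a fixed graph whenever the obvious divisibility conditions hold, by a theorem of Wilson~\cite{Wilson75}. If $o(n^2)$ edges may be left over, no condition is needed. The situation changes when the copies have to respect a cyclic order on the vertices.

A \emph{convex geometric graph}, or \emph{cgg}, is a graph whose vertices are cyclically ordered. We write $K_n$ for the complete cgg on $n$ vertices. A \emph{copy} of a cgg $G$ in $K_n$ is the image of $G$ under an injection that preserves the cyclic order, and a \emph{$G$-packing} is a family of edge-disjoint copies. We say that $G$ is \emph{packable} if $K_n$ has $G$-packings that leave only $o(n^2)$ edges uncovered. Throughout, $G$ has at least one edge. An \emph{interval} is a set of cyclically consecutive vertices, and the \emph{cyclic chromatic number} $\chi_c(G)$ is the least number of independent intervals that partition $V(G)$.

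Cranston, Nie, Verstra\"ete, and Wesolek~\cite{CNVW} classified the packable plane Hamiltonian cgg's. In particular, they observed that the plane $5$-cycle is not packable, because the edges of its copies are too short on average. So the constant $4$ in the following theorem cannot be increased.

\begin{theorem}[Nie, Surya, and Zeng~\cite{NSZ}]\label{main}
Every cgg $G$ with $\chi_c(G)\le 4$ is packable.
\end{theorem}

The proof in~\cite{NSZ} contracts $G$ to a weighted cgg on at most four vertices. It obtains a fractional packing from Farkas' lemma, by testing a hypothetical dual solution against three families of trapezoids. It then rounds this packing by building a random hypergraph and applying the Chernoff bound and the R\"odl nibble~\cite{Rodl,PS}. The case $\chi_c(G)=2$ and the case of a quadrilateral without diagonals are handled separately, using results of~\cite{BKV} and~\cite{CNVW}.

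The proof below needs none of these results. Its starting point is that every set of vertices of $K_n$ spans another complete cgg. Hence we need not cover the edges evenly in one step: it is enough that the remainder be a nonnegative combination of smaller cliques, to which induction applies. This can be arranged with equal weights on one of two families of quadrilaterals. If the sides are at least as heavy as the diagonals, we take the quadrilaterals with a vertex in each quarter of the circle. Otherwise we take all quadrilaterals.

Several ingredients come from earlier work. Contracting $G$, averaging over rotations, and placing the parts of $G$ in separate intervals of a blowup are ideas of~\cite{NSZ}. The recursion on quarters is a weighted form of the one used in~\cite{CNVW} for the $4$-cycle with a chord. General theorems that round fractional packings are due to Haxell and R\"odl~\cite{HR} and Yuster~\cite{Yuster}. The special case we need, Lemma~\ref{rounding}, is proved by a polynomial version of Wilson's vector space construction for lowering the index of a design to one~\cite{Wilson74}.

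Section~\ref{sec:frac} reduces Theorem~\ref{main} to a problem about weighted quadrilaterals, and Section~\ref{sec:main} solves that problem. We close with some remarks in Section~\ref{sec:remarks}.

\section{Fractional packing of weighted quadrilaterals}\label{sec:frac}
A \emph{quadrilateral} is a set $Q$ of four vertices of $K_n$. It spans four \emph{sides} and two \emph{diagonals}. Given $a,b\ge0$, not both zero, let $W_Q$ be the function on $E(K_n)$ that equals $a$ on the sides of $Q$, equals $b$ on its diagonals, and vanishes elsewhere. An \emph{$(a,b)$-packing} of $K_n$ is a function
\[\lambda=\sum_Q x_QW_Q\quad\text{with all $x_Q\ge0$ and with $\lambda(e)\le1$ for every edge $e$.}\]
Its \emph{deficiency} is $\sum_{e\in E(K_n)}(1-\lambda(e))$. The goal of this section is the following reduction.

\begin{lemma}\label{reduction}
Let $V_1,V_2,V_3,V_4$ be independent intervals, possibly empty and listed in cyclic order, that partition the vertices of a cgg $G$. Let $a$ be the number of edges between cyclically consecutive parts, and let $b$ be twice the number of edges between opposite parts. If $K_m$ has $(a,b)$-packings of deficiency $o(m^2)$ as $m\to\infty$, then $G$ is packable.
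\end{lemma}

We first show how to round. A \emph{fractional $G$-packing} of $K_M$ is a finite list of copies of $G$, with repetitions allowed and with nonnegative weights, in which every edge has load at most $1$. Here the \emph{load} of an edge is the total weight of the members containing it. The \emph{total load} is the sum of the loads of all edges, that is, $|E(G)|$ times the sum of the weights.

\begin{lemma}\label{rounding}
If $K_M$ has a fractional $G$-packing of total load $T$, then $K_n$ has $G$-packings covering at least $(T/M^2-o(1))n^2$ edges as $n\to\infty$.
\end{lemma}

\begin{proof}
Number the vertices of $K_M$ by $[M]=\{1,\dots,M\}$ in cyclic order. Let $q\equiv1\pmod{M!}$ be large, so that $1,\dots,M$ are units of $\mathbb{Z}_q$. Repeat each member of weight $w$ exactly $\lfloor qw\rfloor$ times. This gives an unweighted list $\mathcal{L}$ of $qT/|E(G)|-O(1)$ copies, in which each edge lies in at most $q$ members. So we can choose labels $c(F,e)\in\mathbb{Z}_q$, for $F\in\mathcal{L}$ and $e\in E(F)$, such that different members containing $e$ have different labels at $e$.

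Let $P_d$ be the set of the $q^d$ polynomials in $\mathbb{Z}_q[X]$ of degree less than $d$. For each $F\in\mathcal{L}$ and $i\in V(F)$, choose $z_{F,i}\in P_M$ such that, for every neighbor $j$ of $i$ in $F$,
\[z_{F,i}(i+j)=\begin{cases}c(F,ij)&\text{if $i<j$,}\\ 0&\text{if $i>j$.}\end{cases}\]
Lagrange's interpolation formula provides such a polynomial, since there are fewer than $M$ points $i+j$ and their pairwise differences are units.

Consider the complete cgg on $[M]\times P_M$ in which the sets $\{i\}\times P_M$ are consecutive intervals. For every triple $(F,f,g)\in\mathcal{L}\times P_M\times P_{M-1}$, the map
\[i\longmapsto\bigl(i,\ z_{F,i}+f+i(X-i)g\bigr)\]
preserves the cyclic order, so it sends $F$ to a copy of $G$. Suppose this copy contains the edge joining $(i,u)$ and $(j,v)$, where $i<j$. Then
\[u-v=z_{F,i}-z_{F,j}+(i-j)(X-i-j)g.\]
Evaluating at $X=i+j$ gives $c(F,ij)=(u-v)(i+j)$, so the edge determines $F$. It then determines $g$, because $i-j$ is a unit and $X-i-j$ is monic. Finally, $u$ determines $f$. Thus the $|\mathcal{L}|q^{2M-1}$ copies are edge-disjoint, and they cover $(T-o(1))q^{2M}$ edges of $K_{Mq^M}$.

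For a general $n$, use the largest admissible $q$ with $Mq^M\le n$. Then $n<M(q+M!)^M=(1+o(1))Mq^M$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{reduction}]
Let $\lambda=\sum_Qx_QW_Q$ be an $(a,b)$-packing of $K_m$ of deficiency $o(m^2)$. Put $h=|V(G)|$ and $M=m(m+h)$. Cut $K_M$ into consecutive intervals $I_1,\dots,I_m$ of size $m+h$, one for each vertex of $K_m$.

Each quadrilateral $Q$ of $K_m$ has four listings $(p_1,p_2,p_3,p_4)$ in cyclic order. For each listing and each $t\in[m]^4$, map every $V_i$, in order, onto consecutive vertices of $I_{p_i}$, starting at the $t_i$-th vertex. Give the resulting copy of $G$ the weight $x_Q/m^2$.

We check that this is a fractional $G$-packing. Edges inside an interval $I_p$ have load $0$, so let $e$ join $I_p$ to $I_{p'}$ with $p\ne p'$. Fix a quadrilateral $Q$ containing $p$ and $p'$, and a listing of it, say with $p_i=p$ and $p_j=p'$. A given edge between $V_i$ and $V_j$ is mapped to $e$ for at most $m^2$ vectors $t$, since $t_i$ and $t_j$ are forced. Now let the listing vary. If $pp'$ is a side of $Q$, then $\{V_i,V_j\}$ runs once through each consecutive pair of parts. If $pp'$ is a diagonal, it runs twice through each opposite pair. Hence at most $m^2W_Q(pp')$ of the copies arising from $Q$ contain $e$, and the load of $e$ is at most $\sum_Qx_QW_Q(pp')=\lambda(pp')\le1$.

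Each $Q$ gives $4m^4$ copies, and $4|E(G)|=4a+2b$. So the total load is
\[T=m^2\sum_Q(4a+2b)x_Q=m^2\sum_{e\in E(K_m)}\lambda(e)=\left(\frac12-o(1)\right)M^2.\]
Given $\epsilon>0$, fix $m$ with $T/M^2>1/2-\epsilon$. By Lemma~\ref{rounding}, for all large $n$ some $G$-packing of $K_n$ misses at most $\epsilon n^2$ edges.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}
Fix $a,b\ge0$, not both zero. For a set $S$ of vertices, let $\one_S$ be the indicator function of the edges with both ends in $S$. The key lemma splits $K_n$ into weighted quadrilaterals and cliques on at most half of the vertices.

\begin{lemma}\label{identity}
Let $n\ge64$ be a multiple of $4$. There are numbers $x_Q,y_S\ge0$, where $S$ ranges over the sets of at most $n/2$ vertices of $K_n$, such that
\begin{equation}\label{eq:identity}
\sum_Qx_QW_Q+\sum_Sy_S\one_S=1\ \text{ on $E(K_n)$}\qquad\text{and}\qquad\sum_Sy_S|S|\le1.1n.
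\end{equation}
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{main}]
Adding empty parts if necessary, we can partition $V(G)$ as in Lemma~\ref{reduction}. So it suffices to show that every $K_n$ has an $(a,b)$-packing of deficiency at most $4n^{3/2}$. We use induction on $n$. For $n\le64$, the zero function will do.

For $n>64$, discard at most three vertices, and hence at most $3n$ edges, so that Lemma~\ref{identity} applies to the remaining complete cgg. By induction, the complete cgg on each set $S$ in~\eqref{eq:identity} has an $(a,b)$-packing $\lambda_S$ of deficiency at most $4|S|^{3/2}$. Extend it by zero, and put
\[\lambda=\sum_Qx_QW_Q+\sum_Sy_S\lambda_S.\]
The sides and diagonals of a quadrilateral are the same in $S$ as in $K_n$, so $\lambda$ is a nonnegative combination of the functions $W_Q$. On the edges that were not discarded, $1-\lambda=\sum_Sy_S(\one_S-\lambda_S)\ge0$. Thus $\lambda$ is an $(a,b)$-packing of $K_n$, and its deficiency is at most
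\[3n+4\sum_Sy_S|S|^{3/2}\le3n+4\sqrt{n/2}\cdot1.1n\le\left(\frac38+3.2\right)n^{3/2}<4n^{3/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{identity}]
Suppose first that $b\le a$, and put $\theta=b/a$. Cut the vertices into four consecutive intervals $A_1,A_2,A_3,A_4$ of size $n/4$. Let $\mathcal{Q}$ consist of the quadrilaterals with one vertex in each of them. Then
\[\frac{16}{an^2}\sum_{Q\in\mathcal{Q}}W_Q+(1-\theta)\bigl(\one_{A_1\cup A_3}+\one_{A_2\cup A_4}\bigr)+\theta\sum_{i=1}^4\one_{A_i}=1.\]
Indeed, the three terms contribute $1,0,0$ to an edge between consecutive intervals, $\theta,1-\theta,0$ to an edge between opposite intervals, and $0,1-\theta,\theta$ to an edge inside an interval. Here $\sum_Sy_S|S|=n$.

Now suppose that $b>a$. Write $n=2k$, and call an interval with $k$ vertices a \emph{half}. Every edge $e$ has $l-1$ vertices on one side and $2k-l-1$ on the other, for some $1\le l\le k$. It lies in $\binom{n-2}{2}$ quadrilaterals, and it is a diagonal of exactly
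\[(l-1)(2k-l-1)=(k-1)^2-(k-l)^2\]
of them. Also, $e$ lies in exactly $k-l$ halves, so it lies in $H\cap H'$ for exactly $(k-l)^2$ ordered pairs $(H,H')$ of halves, with $H=H'$ allowed. Summing over all quadrilaterals and all such pairs, the dependence on $l$ cancels:
\[\sum_QW_Q+(b-a)\sum_{H,H'}\one_{H\cap H'}=Z,\qquad\text{where}\quad Z=a\binom{n-2}{2}+(b-a)(k-1)^2.\]
Dividing by $Z$ gives the identity in~\eqref{eq:identity}. Each vertex lies in $k$ halves, and $k\ge32$, so
\[\sum_Sy_S|S|=\frac{(b-a)k^2n}{Z}\le\frac{k^2n}{(k-1)^2}<1.1n.\qedhere\]
\end{proof}

\section{Final remarks}\label{sec:remarks}
\noindent 1. For $a,b>0$, it is shown in~\cite{NSZ} that some $K_m$ has an $(a,b)$-packing of deficiency zero. Our bound $4n^{3/2}$ is only approximate, but it does not depend on $a$ and $b$, and it holds when one of them vanishes. This is why the cgg's with $\chi_c(G)\le3$ or with $b=0$ need no separate treatment.

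\medskip

\noindent 2. Lemma~\ref{rounding} makes no assumption on $\chi_c(G)$. Hence an arbitrary cgg is packable if and only if $K_M$ has fractional $G$-packings of total load $(1-o(1))\binom M2$.

\medskip

\noindent 3. Besides its main theorem, \cite{NSZ} contains an analogue for ordered graphs and a result on cgg's with many long edges. We have not reproved those two results here.

\begin{thebibliography}{9}

\bibitem{BKV}
P.~Brass, G.~K\'arolyi, and P.~Valtr.
A Tur\'an-type extremal theory of convex geometric graphs.
In \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, pages 275--300. Springer, 2003.

\bibitem{CNVW}
D.~W. Cranston, J.~Nie, J.~Verstra\"ete, and A.~Wesolek.
On asymptotic packing of geometric graphs.
arXiv:2111.03933, 2021.

\bibitem{HR}
P.~E. Haxell and V.~R\"odl.
Integer and fractional packings in dense graphs.
\emph{Combinatorica}, 21:13--38, 2001.

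\bibitem{NSZ}
J.~Nie, E.~Surya, and J.~Zeng.
On asymptotic packing of convex geometric and ordered graphs.
arXiv:2207.11624, 2022.

\bibitem{PS}
N.~Pippenger and J.~Spencer.
Asymptotic behavior of the chromatic index for hypergraphs.
\emph{J. Combin. Theory Ser. A}, 51:24--42, 1989.

\bibitem{Rodl}
V.~R\"odl.
On a packing and covering problem.
\emph{European J. Combin.}, 6:69--78, 1985.

\bibitem{Wilson74}
R.~M. Wilson.
Constructions and uses of pairwise balanced designs.
\emph{Mathematical Centre Tracts}, 55:18--41, 1974.

\bibitem{Wilson75}
R.~M. Wilson.
Decompositions of complete graphs into subgraphs isomorphic to a given graph.
\emph{Congressus Numerantium}, XV:647--659, 1975.

\bibitem{Yuster}
R.~Yuster.
Integer and fractional packing of families of graphs.
\emph{Random Structures Algorithms}, 26:110--118, 2005.

\end{thebibliography}
\end{document}
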